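\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\calD{\mathcal{D}}
\def\calH{\mathcal{H}}
\def\calI{\mathcal{I}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\XX{\mathbb{X}}
\def\ZZ{\mathbb{Z}}
\def\bM{\mathbf{M}}
\def\Iw{\mathrm{Iw}}
\def\GU{\mathrm{GU}}
\def\GSp{\mathrm{GSp}}
\def\Lie{\mathrm{Lie}}

\begin{document}
\title[The quaternionic unitary Rapoport-Zink space with Iwahori level]{Stable lattices and the quaternionic unitary Rapoport-Zink space with Iwahori level structure}
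\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18, Secondary 14L05}
\keywords{Rapoport-Zink spaces, supersingular locus, vertex lattices}

\begin{abstract}
We give a short proof of H.~Wang's description of the reduced scheme of the quaternionic unitary Rapoport-Zink space with Iwahori level structure. It determines the irreducible components, their intersections, and the fibers over the space with special maximal level. The proof rests on two lemmas: every lattice chain in the moduli space has a member stable under a twisted Frobenius, and the locus where this member is constant is embedded in a flag variety by the Hodge filtration. As an application we describe the space with Siegel parahoric level structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article concerns the supersingular locus of the Shimura variety for $\GU_{B}(2)$ at an odd prime $p$ which ramifies in the indefinite quaternion algebra $B$. When the level at $p$ is Iwahori, the corresponding Rapoport-Zink space was described by Wang \cite{Wang-Iw}. Our purpose is to give a shorter, self-contained proof of that description. The closest earlier results are the following.

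\begin{enumerate}
\item The space with special maximal level is determined by Wang \cite{Wang-BT} and, independently, by Oki \cite{Oki}. Spinor similitude groups with vertex stabilizer level are studied in \cite{HZ}.
\item In \cite{Wang-Iw}, the Iwahori case is deduced from \cite{Wang-BT}. The fiber over each Bruhat-Tits stratum is found by a case analysis of lattices. The scheme structure is then treated by means of Zink's windows and Zariski's main theorem.
\item In \cite{GHN19}, G\"ortz, He and Nie decompose the basic locus into Deligne-Lusztig varieties, up to perfection, for all fully Hodge-Newton decomposable pairs. Our pair is one of these. Their results before perfection in \cite{GHN20} concern levels of Coxeter type, which our Iwahori level is not.
\item For other groups at Iwahori level, see \cite{GY10}, \cite{GY12} in the Siegel case and \cite{Mul} in the unramified unitary case.
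\end{enumerate}

We reverse the order of the argument in \cite{Wang-Iw}. We first find the irreducible components at Iwahori level, where each is defined by a single equality of lattices, and then read off the fibers. The inputs are Dieudonn\'e theory over an algebraically closed field, Grothendieck-Messing theory over the dual numbers, and the representability results of \cite{RZ96}. We do not assume the description at maximal level, and we need neither displays nor the combinatorics of the affine Weyl group.

\subsection{Results on Rapoport-Zink space}
Let $\calM_{\Iw}$, $\calM$ and $\calM_{P}$ be the reduced schemes of the height zero Rapoport-Zink spaces with Iwahori, paramodular and Siegel parahoric level, see Definition \ref{def-RZ}. Let $\pi:\calM_{\Iw}\rightarrow\calM$ be the forgetful map. Each vertex lattice $L_{t}$ of type $t\in\{0,1,2\}$ defines a closed subscheme $\calM_{L_{t}}\subset\calM$, and these give rise to the Bruhat-Tits strata $\calM^{\circ}_{\{0\}}$, $\calM^{\circ}_{\{2\}}$, $\calM^{\circ}_{\{02\}}$, $\calM_{\{1\}}$. The definitions are in \S\ref{sec-BT}. We write $\calY_{\{0\}}$, $\calY_{\{2\}}$, $\calY_{\{02\}}$, $\calY_{\{1\}}$ for the preimages of the strata under $\pi$. The next two statements are \cite[Theorems 2 and 3]{Wang-Iw}, in the detailed form given in \S3.5 of that paper.

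\begin{thm}\label{thm-main}
There is a decomposition into locally closed subschemes
$$\calM_{\Iw}=\calY_{\{0\}}\sqcup\calY_{\{2\}}\sqcup\calY_{\{02\}}\sqcup\calY_{\{1\}}.$$
\begin{enumerate}
\item For $t=0,2$, the scheme $\calY_{\{t\}}$ is a $\PP^{1}$-bundle over $\calM^{\circ}_{\{t\}}$, with irreducible components $\calY_{L_{t}}=\pi^{-1}(\calM^{\circ}_{L_{t}})$. The closure $\overline{\calY}_{L_{t}}$ is a $\PP^{1}$-bundle over $\calM_{L_{t}}$, and $\calM_{L_{t}}$ is isomorphic to the surface in $\PP^{3}$ with equation
\begin{equation}\label{surface}
x^{p}_{3}x_{0}-x^{p}_{0}x_{3}+x^{p}_{2}x_{1}-x^{p}_{1}x_{2}=0.
\end{equation}
\item Let $E$ be the union of two projective lines crossing transversally at one point. Then $\calY_{\{02\}}$ is an $E$-bundle over $\calM^{\circ}_{\{02\}}$. Over each curve $\calM^{\circ}_{L_{0},L_{2}}$ it has two irreducible components, and both are $\PP^{1}$-bundles.
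\item The scheme $\calM_{\{1\}}$ is discrete, and $\calY_{\{1\}}$ is the disjoint union of the fibers $\calY_{L_{1}}=\pi^{-1}(\calM_{L_{1}})\cong\PP^{1}\times\PP^{1}$.
\item The irreducible components of $\calM_{\Iw}$ are the threefolds $\overline{\calY}_{L_{0}}$, $\overline{\calY}_{L_{2}}$ and the surfaces $\calY_{L_{1}}$. In particular $\calM_{\Iw}$ is not equidimensional.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-int}
Two irreducible components of $\calM_{\Iw}$ meet if and only if one of their vertex lattices contains the other. In particular distinct components of the same type are disjoint.
\begin{enumerate}
\item If $L_{2}\subset L_{0}$, then $\pi$ maps $\overline{\calY}_{L_{0}}\cap\overline{\calY}_{L_{2}}$ isomorphically onto $\calM_{L_{0},L_{2}}\cong\PP^{1}$.
\item If $L_{1}\subset L_{0}$, then $\overline{\calY}_{L_{0}}\cap\calY_{L_{1}}$ is a $\PP^{1}$ over the point $\calM_{L_{1}}$.
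\item If $L_{2}\subset L_{1}$, then $\overline{\calY}_{L_{2}}\cap\calY_{L_{1}}$ is a $\PP^{1}$ over the point $\calM_{L_{1}}$.
\end{enumerate}
\end{thm}

Here is the method. A point of $\calM_{\Iw}$ is a chain of lattices $S\subset M\subset T$ in a symplectic space with a Frobenius operator $\tau$. Lemma \ref{critical} shows that one of the three lattices is $\tau$-stable. Once that lattice is fixed, the other two vary in a flag variety subject to at most one equation. Lemma \ref{hodge} shows that this description holds for schemes and not only for points.

Both steps have precedents. The first is an analogue of Drinfeld's critical index \cite{Dri76}, a notion developed further in \cite{GHR22}. Its group-theoretic counterpart follows from \cite{GHN19} and can be seen in the list of basic strata in \cite[\S4]{Wang-Iw}. We prove it directly, using sums of $\tau$-translates in the spirit of \cite[Proposition 2.17]{RZ96} and \cite[Lemma 2.1]{Vol10}. In the second step, the isogenies to constant $p$-divisible groups are modeled on \cite{VW11}. The strategy of defining a morphism by Hodge filtrations and testing it on closed points and tangent vectors is that of \cite{HTX17}.

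The same two lemmas apply to the Siegel parahoric level.

\begin{thm}\label{thm-P}
The irreducible components of $\calM_{P}$ are indexed by the vertex lattices. Those of type $0$ and $2$ are smooth quadric threefolds, and those of type $1$ are isomorphic to $\PP^{1}\times\PP^{1}$.
\end{thm}

This corrects Theorem 4 of the September 2019 version of \cite{Wang-Iw}, where $\calM_{P}$ is stated to be purely two dimensional. All our references are to that version.

\subsection{Results on supersingular locus}
Let $Sh^{ss}_{\Iw,U^{p}}$ be the supersingular locus in the geometric special fiber of the integral model for $\GU_{B}(2)$ with Iwahori level at $p$ and level $U^{p}$ away from $p$, as defined in \cite[\S5]{Wang-Iw}. Uniformization gives the Iwahori part of \cite[Theorem 5]{Wang-Iw}.

\begin{thm}\label{thm-Sh}
For $U^{p}$ sufficiently small, every irreducible component of $Sh^{ss}_{\Iw,U^{p}}$ is isomorphic either to $\PP^{1}\times\PP^{1}$ or to a $\PP^{1}$-bundle over the surface \eqref{surface}. Both kinds occur.
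\end{thm}

\subsection{Notations and conventions}
Throughout, $\FF$ is an algebraically closed field of odd characteristic $p$, $W_{0}=W(\FF)$, $K_{0}=W_{0}[1/p]$, and $\sigma$ is the Frobenius. The symbol $A\subset^{d}A'$ denotes an inclusion of $W_{0}$-lattices of colength $d$. Bundles are Zariski locally trivial. Loci, preimages and intersections carry the reduced structure unless we call them scheme-theoretic. Theorems \ref{thm-main} and \ref{thm-int} also hold for scheme-theoretic preimages and intersections, by Lemma \ref{intersections} and Remark \ref{rem-reduced}.

\section{Quaternionic unitary Rapoport-Zink spaces}

\subsection{The local datum}
Let $D=\QQ_{p^{2}}[\Pi]$, with $\Pi^{2}=p$ and $\Pi a=\sigma(a)\Pi$, be the quaternion division algebra over $\QQ_{p}$, and let $\calO_{D}=\ZZ_{p^{2}}[\Pi]$. The involution $*$ of $D$ fixes $\Pi$ and acts by $\sigma$ on $\QQ_{p^{2}}$. Fix a $p$-divisible group $\XX$ over $\FF$, of height $8$ and isoclinic of slope $1/2$, with an $\calO_{D}$-action and a principal polarization $\lambda_{\XX}$ inducing $*$. Its covariant isocrystal $N$ carries a nondegenerate alternating form satisfying $(ax,y)=(x,a^{*}y)$ and $(Fx,y)=\sigma(x,Vy)$.

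The action of $\QQ_{p^{2}}$ splits $N$ as $N_{0}\oplus N_{1}$. The two summands are isotropic and are interchanged by $\Pi$, $F$ and $V$. Put
$$\tau=\Pi^{-1}F,\qquad \langle x,y\rangle=(x,\Pi y)\quad (x,y\in N_{0}).$$
Then $F=\Pi\tau$ and $V=\Pi\tau^{-1}$. The form $\langle\cdot,\cdot\rangle$ is symplectic and $\langle\tau x,\tau y\rangle=\sigma\langle x,y\rangle$. Since $\tau$ has slope $0$, we have $N_{0}=C\otimes K_{0}$, where $C=N_{0}^{\tau=1}$ is a symplectic $\QQ_{p}$-space of dimension $4$. We identify $\ZZ_{p}$-lattices in $C$ with $\tau$-stable $W_{0}$-lattices in $N_{0}$, and call them simply \emph{stable}.

Write $A^{\vee}$ for the dual of a lattice $A\subset N_{0}$ under $\langle\cdot,\cdot\rangle$. The operator $\tau$ commutes with duality and preserves volumes. In particular an inclusion between $A$ and $\tau A$ is an equality.

\subsection{Rapoport-Zink spaces of parahoric level}
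Let $I$ be one of the sets $\ZZ$, $2\ZZ$, $1+2\ZZ$.

\begin{definition}\label{def-RZ}
For a $W_{0}$-algebra $R$ in which $p$ is nilpotent, $\calN_{I}(R)$ is the set of isomorphism classes of families $(X_{i},\rho_{i})_{i\in I}$. Here $X_{i}$ is a $p$-divisible group over $R$ with $\calO_{D}$-action and $\rho_{i}:\XX_{R/p}\rightarrow X_{i,R/p}$ is an $\calO_{D}$-linear quasi-isogeny. The following conditions are imposed, all maps being transported by the $\rho_{i}$.
\begin{enumerate}
\item For $i<k$, the identity of $\XX$ lifts to an isogeny $X_{i}\rightarrow X_{k}$ of height $2(k-i)$.
\item $\Pi$ lifts to an isomorphism $X_{i+2}\rightarrow X_{i}$.
\item $\lambda_{\XX}$ lifts to an isomorphism $X_{i}\rightarrow X_{-i}^{\vee}$.
\item Each $a\in\calO_{D}$ has characteristic polynomial $(z^{2}-\mathrm{Trd}(a)z+\mathrm{Nrd}(a))^{2}$ on $\Lie\,X_{i}$.
\end{enumerate}
\end{definition}

This is the height zero part of the moduli problem of \cite[Definition 3.21]{RZ96} and \cite[\S2.2]{Wang-Iw}. The further conditions listed there on the module type of the Dieudonn\'e crystals are automatic \cite[3.23]{RZ96}. By \cite[Theorem 3.25]{RZ96}, $\calN_{I}$ is a formal scheme whose reduced scheme $\calM_{I}$ is locally of finite type over $\FF$. We set
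$$\calM_{\Iw}=\calM_{\ZZ},\qquad\calM=\calM_{2\ZZ},\qquad\calM_{P}=\calM_{1+2\ZZ}.$$

We use two facts from the proof of representability.
\begin{itemize}
\item[(R1)] The locus where a quasi-isogeny is an isogeny is a closed subscheme \cite[Proposition 2.9]{RZ96}. Consequently, for $i\in I$, the pairs $(X_{k},\rho_{k})$ with $k\in\{i-1,i\}\cap I$ embed $\calN_{I}$ as a closed formal subscheme in a product of Rapoport-Zink spaces without additional structure.
\item[(R2)] Isogenies of given height from, or dually to, a fixed $p$-divisible group over $\FF$ are parametrized by a projective scheme. Indeed their kernels form a closed subscheme of a Grassmannian \cite[2.22]{RZ96}.
\end{itemize}

\subsection{Lattice description of geometric points}
By a \emph{chain} we mean a family $(A_{i})_{i\in I}$ of lattices in $N_{0}$ such that
$$A_{i}\subset^{k-i}A_{k}\ \ (i<k),\qquad A_{i-4}=pA_{i},\qquad A_{i}^{\vee}=A_{2-i}.$$

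\begin{lemma}\label{points}
The set $\calM_{I}(\FF)$ is in bijection with the set of chains satisfying
\begin{equation}\tag{$*_{i}$}
\tau^{\pm1}A_{i-2}\subset A_{i}
\end{equation}
for all $i\in I$. The Dieudonn\'e module $\bM_{i}$ of $X_{i}$ is given by
\begin{equation}\label{dieudonne}
\bM_{i}=A_{i}\oplus\Pi A_{i+2},\qquad V\bM_{i}=\tau^{-1}A_{i-2}\oplus\Pi\tau^{-1}A_{i}.
\end{equation}
\end{lemma}

\begin{proof}
A point is a family of lattices $\bM_{i}\subset N$, stable under $\calO_{D}$, $F$ and $V$, which satisfies the conditions of Definition \ref{def-RZ}. Put $A_{i}=\bM_{i}\cap N_{0}$. Condition (2) says that $\bM_{i}=A_{i}\oplus\Pi A_{i+2}$ and $A_{i-4}=pA_{i}$. The formula for $V\bM_{i}$ follows, as does the same formula for $F\bM_{i}$ with $\tau$ in place of $\tau^{-1}$. So stability under $F$ and $V$ amounts to the conditions $(*_{i})$.

The dual of $\bM_{i}$ in $N$ is $A_{i+2}^{\vee}\oplus\Pi A_{i}^{\vee}$, so (3) says that $A_{i}^{\vee}=A_{2-i}$. Condition (4) says that both summands of $\bM_{i}/V\bM_{i}$ have dimension $2$, that is, $A_{i-2}\subset^{2}A_{i}$. Finally, if $I=\ZZ$, let $a_{i}$ be the length of $A_{i+1}/A_{i}$. Then (4) and (1) read $a_{i}+a_{i+1}=2$ and $a_{i}+a_{i+2}=2$, which together mean that all $a_{i}$ equal $1$.
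\end{proof}

Note that $(*_{i})$ depends only on $i$ modulo $4$, and that
\begin{equation}\label{automatic}
(*_{i})\text{ holds whenever a stable lattice lies between }A_{i-2}\text{ and }A_{i}.
\end{equation}
We write $S=A_{-1}$, $M=A_{0}$ and $T=A_{1}$ when these are defined. A chain indexed by $\ZZ$ is the same as a triple with
\begin{equation}\label{triple}
pM^{\vee}\subset^{1}S\subset^{1}M\subset^{1}T\subset^{1}M^{\vee}.
\end{equation}
Indeed, the equalities $T^{\vee}=T$ and $S^{\vee}=p^{-1}S$ follow from \eqref{triple}, since a line in either of the symplectic planes $M^{\vee}/M$ and $M/pM^{\vee}$ is its own orthogonal complement.

\begin{lemma}\label{critical}\hfill
\begin{enumerate}
\item Let $(S,T)\in\calM_{P}(\FF)$. If neither $S$ nor $T$ is stable, then $Q=S+\tau S$ is stable and $S\subset^{1}Q\subset^{1}T$.
\item Let $(S,M,T)\in\calM_{\Iw}(\FF)$. Then at least one of $S$, $M$, $T$ is stable.
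\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $(*_{1})$ we have $S\subsetneq S+\tau S\subset T\cap\tau T\subsetneq T$. As $S\subset^{2}T$, this gives $Q=T\cap\tau T$ and $S\subset^{1}Q\subset^{1}T$. The lattice $\tau^{-1}Q=\tau^{-1}S+S=\tau^{-1}T\cap T$ also lies strictly between $S$ and $T$. Suppose that it differs from $Q$. Then $T=\tau^{-1}Q+Q$ and $S=\tau^{-1}Q\cap Q$. Dualizing the second equality, we find
$$T=\tau^{-1}S+S+\tau S,\qquad p^{-1}S=\tau^{-1}T+T+\tau T.$$
Hence if a stable lattice $L$ contains $S$, then so does $pL$. Some stable lattice does contain $S$, and iterating gives $S\subset\bigcap_{n}p^{n}L=0$, which is absurd.

(2) Suppose that none of the three is stable. Then $M\neq Q$ by (1), so $T=M+Q$ and $\tau T=\tau M+Q$. The lattice $Q$ lies in the self-dual lattices $T$ and $\tau T$, so it pairs integrally with both. By $(*_{2})$, $M$ pairs integrally with $\tau M$. Therefore $\tau T\subset T^{\vee}=T$, and $T$ is stable, a contradiction.
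\end{proof}

\subsection{Vertex lattices and Bruhat-Tits strata}\label{sec-BT}
For a stable lattice $L$, let $\XX_{L}$ be the $p$-divisible group with Dieudonn\'e module $L\oplus\Pi^{-1}L\subset N$. By \eqref{dieudonne}, the quasi-isogeny $X_{i}\rightarrow\XX_{L}$ is an isogeny at an $\FF$-point if and only if $A_{i}\subset L$. Its height is constant, as the volume of $A_{i}$ is. Thus (R1) and (R2) show that
\begin{equation}\label{projective}
\{A_{i}\subset L\}\text{ is a closed projective subscheme of }\calM_{I}\text{, on which }X_{i}\rightarrow\XX_{L}\text{ is an isogeny.}
\end{equation}

A \emph{vertex lattice of type $t$} is a stable lattice $L$ with $pL^{\vee}\subset L\subset^{2t}L^{\vee}$. The symbol $L_{t}$ always denotes such a lattice. We define
\begin{align*}
\calZ_{L_{0}}&=\{T=L_{0}\},&\calZ_{L_{1}}&=\{M=L_{1}\},&\calZ_{L_{2}}&=\{S=L_{2}\}&&\text{in }\calM_{\Iw},\\
\calM_{L_{0}}&=\{M\subset L_{0}\},&\calM_{L_{1}}&=\{M=L_{1}\},&\calM_{L_{2}}&=\{L_{2}\subset M\}&&\text{in }\calM.
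\end{align*}
All of these are of the form \eqref{projective}: the equalities are between lattices of the same volume, and $L_{2}\subset M$ is equivalent to $A_{-2}\subset L_{2}$. Both families are locally finite. Indeed, on a quasi-compact open set the lattices $A_{-2}$ and $A_{2}$ stay between two fixed stable lattices, and only finitely many stable lattices lie between these.

As in \cite{Wang-Iw}, put $\calM_{\{t\}}=\bigcup_{L_{t}}\calM_{L_{t}}$ and
$$\calM^{\circ}_{\{0\}}=\calM_{\{0\}}-\calM_{\{2\}},\quad\calM^{\circ}_{\{2\}}=\calM_{\{2\}}-\calM_{\{0\}},\quad\calM^{\circ}_{\{02\}}=(\calM_{\{0\}}\cap\calM_{\{2\}})-\calM_{\{1\}}.$$
Put also $\calM^{\circ}_{L_{t}}=\calM_{L_{t}}\cap\calM^{\circ}_{\{t\}}$ for $t=0,2$, and
$$\calM_{L_{0},L_{2}}=\calM_{L_{0}}\cap\calM_{L_{2}},\qquad\calM^{\circ}_{L_{0},L_{2}}=\calM_{L_{0},L_{2}}-\calM_{\{1\}}.$$
Choosing $\FF_{p}$-rational lines in $L_{1}^{\vee}/L_{1}$ and $L_{1}/pL_{1}^{\vee}$ shows that $\calM_{\{1\}}\subset\calM_{\{0\}}\cap\calM_{\{2\}}$. So the four strata partition $\calM_{\{0\}}\cup\calM_{\{2\}}$.

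\begin{corollary}\label{cover}
We have $\calM_{\Iw}=\bigcup_{L}\calZ_{L}$ and $\pi(\calZ_{L})\subset\calM_{L}$, where $L$ runs over all vertex lattices. A point of $\calM-\calM_{\{1\}}$ lies on at most one $\calM_{L_{0}}$ and on at most one $\calM_{L_{2}}$.
\end{corollary}

\begin{proof}
The covering is Lemma \ref{critical}(2), and the inclusion follows from $S\subset M\subset T$. If $M$ is not stable, then $M\subset^{1}L_{0}$ forces $L_{0}=M+\tau M$, and $L_{2}\subset^{1}M$ forces $L_{2}=M\cap\tau M$.
\end{proof}

\section{The structure of the scheme $\calM_{\Iw}$}

\subsection{The Hodge filtration}
Evaluate the covariant Dieudonn\'e crystal of $X_{i}$ on $\calM_{I}$. Let $\calD_{i}$ be its $0$-th component for the action of $\ZZ_{p^{2}}$, and let $\calH_{i}\subset\calD_{i}$ be the $0$-th component of the Hodge filtration. This is a subbundle, and by \eqref{dieudonne} the fibers at an $\FF$-point are
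$$\tau^{-1}A_{i-2}/pA_{i}\subset A_{i}/pA_{i}.$$

Let $v\in\calM_{I}(\FF[\epsilon])$ be a tangent vector at this point. Give the ideal $(\epsilon)$ the trivial divided powers. The crystal property identifies $v^{*}\calD_{i}$ with $(A_{i}/pA_{i})\otimes\FF[\epsilon]$. Under such identifications, a homomorphism of $p$-divisible groups over $\FF[\epsilon]$ induces a map that is \emph{constant}, meaning that it is obtained from its reduction by extension of scalars. We say that $v$ \emph{fixes} $\calH_{i}$ if the submodule $v^{*}\calH_{i}$ is constant in the same sense.

The isomorphism $\Pi:X_{i+2}\rightarrow X_{i}$ identifies $\calH_{i+2}$ with the other component of the Hodge filtration of $X_{i}$. For $X_{0}$, the two components are annihilators of each other under the principal polarization. Hence whether $v$ fixes $\calH_{i}$ depends only on which of the three \emph{classes}
$$2\ZZ,\qquad 1+4\ZZ,\qquad 3+4\ZZ$$
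contains $i$. By the Grothendieck-Messing theorem \cite[V, Theorem 1.6]{Mes72}, a lift of a $p$-divisible group to $\FF[\epsilon]$ is determined by its Hodge filtration. The remaining data lift in at most one way, by rigidity of quasi-isogenies. Therefore
\begin{equation}\label{GM}
v=0\text{ as soon as }v\text{ fixes }\calH_{i}\text{ for one }i\text{ in each class contained in }I.
\end{equation}

\begin{lemma}\label{hodge}
Let $Z\subset\calM_{I}$ be a reduced closed subscheme, let $i\in I$, and let $L$ be a stable lattice such that $pL\subset A_{i-2}\subset A_{i}\subset L$ at every $\FF$-point of $Z$. Then there is a morphism $g_{i,L}$ from $Z$ to a Grassmannian of $L/pL$ given on $\FF$-points by $\tau^{-1}A_{i-2}/pL$. A tangent vector $v$ of $Z$ fixes $\calH_{i}$ if and only if $dg_{i,L}(v)=0$.
\end{lemma}

\begin{proof}
The isogeny $X_{i}\rightarrow\XX_{L}$ of \eqref{projective} induces a map $u:\calD_{i}|_{Z}\rightarrow(L/pL)\otimes\calO_{Z}$. At each $\FF$-point its kernel is $pL/pA_{i}$. This space has constant dimension, and it lies in the fiber of $\calH_{i}$ because $pL=\tau^{-1}(pL)\subset\tau^{-1}A_{i-2}$. As $Z$ is reduced, $\ker u$ is a subbundle of $\calH_{i}$, and $u$ identifies $\calD_{i}/\ker u$ with a subbundle of $(L/pL)\otimes\calO_{Z}$. So $u(\calH_{i})$ is a subbundle, which defines $g_{i,L}$, and $\calH_{i}=u^{-1}(u(\calH_{i}))$ holds after any base change. The map $v^{*}u$ is constant. Hence $v^{*}\calH_{i}$ is constant if and only if its image is.
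\end{proof}

We combine this with a standard criterion: a morphism of projective $\FF$-schemes which is injective on $\FF$-points and on tangent spaces is a closed immersion. If its source is reduced, it is therefore an isomorphism onto its reduced image.

\subsection{The description of $\calY_{\{1\}}$}

\begin{theorem}\label{Z1}
The scheme $\calY_{L_{1}}=\calZ_{L_{1}}$ is isomorphic to $\PP^{1}\times\PP^{1}$. Its tangent vectors fix $\calH_{0}$.
\end{theorem}

\begin{proof}
Lemma \ref{hodge} provides three morphisms on $\calZ_{L_{1}}$, with values
$$g_{1,L_{1}^{\vee}}=\tau^{-1}S/pL_{1}^{\vee},\qquad g_{-1,L_{1}}=p\tau^{-1}T/pL_{1},\qquad g_{0,L_{1}}=pL_{1}^{\vee}/pL_{1}.$$
The third is constant, so all tangent vectors fix $\calH_{0}$. The first two define a morphism
$$\calZ_{L_{1}}\rightarrow\PP(L_{1}/pL_{1}^{\vee})\times\PP(pL_{1}^{\vee}/pL_{1}),$$
which is injective on tangent spaces by \eqref{GM}. It is bijective on $\FF$-points, since by \eqref{automatic} every triple \eqref{triple} with $M=L_{1}$ satisfies all the $(*_{i})$.
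\end{proof}

\subsection{The description of $\calY_{\{0\}}$ and $\calY_{\{2\}}$}
Let $L$ be a vertex lattice of type $t=0$ or $2$, and put $j=1-t$. Then $\calZ_{L}=\{A_{j}=L\}$ and $\calM_{L}=\{A_{j-1}\subset L\}$. The space $L/pL$ is symplectic for the reduction of $p^{-t/2}\langle\cdot,\cdot\rangle$. Let
$$\Sigma_{L}=\{\ell\in\PP(L/pL):\ell\perp\tau\ell\}.$$
In a symplectic basis fixed by $\tau$, this is the surface \eqref{surface}. The partial derivatives of its equation are the $\pm x_{k}^{p}$, so it is smooth, and hence irreducible. Let $\widetilde{\Sigma}_{L}$ be the variety of flags $\ell\subset U\subset\ell^{\perp}$ with $\ell\in\Sigma_{L}$ and $\dim U=2$. It is the $\PP^{1}$-bundle $\PP(\ell^{\perp}/\ell)$ over $\Sigma_{L}$.

\begin{theorem}\label{Z02}
The morphism $\pi:\calZ_{L}\rightarrow\calM_{L}$ is isomorphic to the projection $\widetilde{\Sigma}_{L}\rightarrow\Sigma_{L}$. The tangent vectors of $\calZ_{L}$ fix $\calH_{j-2}$.
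\end{theorem}

\begin{proof}
By duality, $A_{j-1}\subset L$ is equivalent to $pL\subset A_{j-3}$. So Lemma \ref{hodge} provides morphisms
$$\ell=g_{j-1,L}=\tau^{-1}A_{j-3}/pL,\qquad U=g_{j,L}=\tau^{-1}A_{j-2}/pL,\qquad g_{j-2,L}=0.$$
All three are defined on $\calZ_{L}$, and the first is defined on $\calM_{L}$ as well, compatibly with $\pi$. The third is constant, which proves the last assertion. The indices $j-2$, $j-1$, $j$ represent the three classes, and $j-1$ is even. So by \eqref{GM}, both $(\ell,U)$ on $\calZ_{L}$ and $\ell$ on $\calM_{L}$ are injective on tangent spaces.

The displayed formulas identify the chains indexed by $\ZZ$ having $A_{j}=L$ with all flags $\ell\subset U\subset\ell^{\perp}$ in $L/pL$. Likewise they identify the chains indexed by $2\ZZ$ having $A_{j-1}\subset L$ with all lines $\ell$. In both cases \eqref{automatic} gives $(*_{i})$ for $i\not\equiv j-1 \pmod 4$, while $(*_{j-1})$ says that $\ell\perp\tau\ell$. Thus the two morphisms are injective on $\FF$-points, with images $\widetilde{\Sigma}_{L}$ and $\Sigma_{L}$.
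\end{proof}

\begin{corollary}\label{Y02open}
For $t=0,2$, the scheme $\calY_{\{t\}}$ is a $\PP^{1}$-bundle over $\calM^{\circ}_{\{t\}}$ with irreducible components $\calY_{L_{t}}$, and $\overline{\calY}_{L_{t}}=\calZ_{L_{t}}$.
\end{corollary}

\begin{proof}
The set $\calM_{L_{0},L_{2}}$ is empty unless $L_{2}\subset L_{0}$. In that case $L_{2}/pL_{0}$ is an $\FF_{p}$-rational Lagrangian plane, and $\calM_{L_{0},L_{2}}$ is the line $\PP(L_{2}/pL_{0})\subset\Sigma_{L_{0}}$. Likewise it is the line $\PP(pL_{0}/pL_{2})\subset\Sigma_{L_{2}}$. So $\calM^{\circ}_{L_{t}}$ is the complement of finitely many lines in the surface $\calM_{L_{t}}$.

By Corollary \ref{cover} and local finiteness, $\calM^{\circ}_{\{t\}}$ is the disjoint union of the open and closed subschemes $\calM^{\circ}_{L_{t}}$, and $\pi^{-1}(\calM^{\circ}_{L_{t}})\subset\calZ_{L_{t}}$. Hence $\calY_{L_{t}}$ is the restriction of the bundle $\calZ_{L_{t}}\rightarrow\calM_{L_{t}}$ to a dense open set.
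\end{proof}

\subsection{The description of $\calY_{\{02\}}$}
We first determine how the $\calZ_{L}$ meet.

\begin{lemma}\label{intersections}
If $\calZ_{L}$ meets $\calZ_{L'}$, then one of $L$, $L'$ contains the other. The scheme-theoretic intersections for distinct nested lattices are as follows.
\begin{enumerate}
\item If $L_{2}\subset L_{0}$, then $\pi$ maps $\calZ_{L_{0}}\cap\calZ_{L_{2}}$ isomorphically onto the line $\calM_{L_{0},L_{2}}$.
\item If $L=L_{0}\supset L_{1}$ or $L=L_{2}\subset L_{1}$, then $\calZ_{L}\cap\calZ_{L_{1}}$ is the fiber of the $\PP^{1}$-bundle $\calZ_{L}\rightarrow\calM_{L}$ over the point $\calM_{L_{1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from $S\subset M\subset T$.

In (1), the underlying set of the intersection is the fiber of the morphism $U$ on $\calZ_{L_{0}}$ over $L_{2}/pL_{0}$. By Theorem \ref{Z02}, $\pi$ maps this scheme-theoretic fiber isomorphically onto $\PP(L_{2}/pL_{0})=\calM_{L_{0},L_{2}}$. A tangent vector of the intersection is tangent to $\calZ_{L_{2}}$, so it fixes $\calH_{-3}$ and hence $\calH_{1}$. By Lemma \ref{hodge} it is killed by $dU$, so it is tangent to the fiber. The intersection is thus a curve with one dimensional tangent spaces, and is therefore reduced.

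In (2), the statement is clear for the underlying sets. A tangent vector of the intersection fixes $\calH_{0}$ by Theorem \ref{Z1}, so it is killed by $d\ell$. We conclude as before.
\end{proof}

\begin{theorem}\label{Y02}
The scheme $\calY_{\{02\}}$ is an $E$-bundle over $\calM^{\circ}_{\{02\}}$. Over $\calM^{\circ}_{L_{0},L_{2}}$, its irreducible components are the restrictions $Y_{0}$ and $Y_{2}$ of the $\PP^{1}$-bundles $\calZ_{L_{0}}$ and $\calZ_{L_{2}}$.
\end{theorem}

\begin{proof}
By Corollary \ref{cover} and local finiteness, $\calM^{\circ}_{\{02\}}$ is the disjoint union of the open and closed curves $\calM^{\circ}_{L_{0},L_{2}}$, and the preimage of such a curve is $Y_{0}\cup Y_{2}$. The union of two closed subschemes is obtained by gluing them along their scheme-theoretic intersection. By Lemma \ref{intersections}(1), this intersection is a section of both bundles. Locally on the base we may trivialize each bundle so that the section becomes $\infty$. The union then becomes the product of the base with $E$.
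\end{proof}

\subsection{Summary and an application}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-int}]
By Corollary \ref{cover}, $\pi$ takes values in $\calM_{\{0\}}\cup\calM_{\{2\}}$, which gives the decomposition of $\calM_{\Iw}$. Part (1) of Theorem \ref{thm-main} is Theorem \ref{Z02} with Corollary \ref{Y02open}. Part (2) is Theorem \ref{Y02}. Part (3) is Theorem \ref{Z1}, the set $\calM_{\{1\}}$ being discrete by local finiteness.

The $\calZ_{L}$ form a locally finite cover of $\calM_{\Iw}$ by irreducible closed sets of dimension $2$ or $3$. By Lemma \ref{intersections}, two of them meet in dimension at most $1$. They are therefore the irreducible components, which proves (4). Theorem \ref{thm-int} is now Lemma \ref{intersections}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-P}]
By Lemma \ref{critical}(1), $\calM_{P}$ is covered by the loci
$$\{T=L_{0}\},\qquad\{S=L_{2}\},\qquad\{S\subset L_{1}\subset T\}=\{S\subset L_{1},\ T\subset L_{1}^{\vee}\}.$$
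They are projective by \eqref{projective}, and the family is locally finite as in \S\ref{sec-BT}. For chains satisfying any of these three conditions, $(*_{i})$ holds for all odd $i$ by \eqref{automatic}. Moreover \eqref{GM} now involves only the two odd classes.

Therefore the morphism $U$ from the proof of Theorem \ref{Z02} identifies a locus of the first two kinds with the variety of all Lagrangian planes in $L/pL$. This is a smooth quadric threefold. The morphism $(g_{1,L_{1}^{\vee}},g_{-1,L_{1}})$ from the proof of Theorem \ref{Z1} identifies a locus of the third kind with $\PP^{1}\times\PP^{1}$.

At a general point of a quadric exactly one of $S$, $T$ is stable, so the quadrics are distinct. At a general point of a surface neither is stable and $L_{1}=S+\tau S$, so this point lies on no other locus. Hence no locus contains another.
\end{proof}

The following two complements were not used above.

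\begin{remark}
The argument also recovers the equality $\calM=\calM_{\{0\}}\cup\calM_{\{2\}}$ of \cite{Wang-BT} and \cite{Oki}. It suffices to lift a non-stable $M\in\calM(\FF)$ to $\calM_{\Iw}$. Put $T=M+\tau M$ and $S=pM^{\vee}+p\tau M^{\vee}$. By $(*_{2})$ and $(*_{0})$,
$$M\subsetneq T\subset T^{\vee}\subsetneq M^{\vee},\qquad pM^{\vee}\subsetneq S\subset M\cap\tau M\subsetneq M.$$
So $(S,M,T)$ satisfies \eqref{triple} and $\tau^{\pm1}S\subset T$. The latter is $(*_{1})$, and its dual is $(*_{3})$.
\end{remark}

\begin{remark}\label{rem-reduced}
The scheme-theoretic preimages of the four strata are already reduced. For $\calY_{\{0\}}$ and $\calY_{\{2\}}$ this holds because they are open in $\calM_{\Iw}$.

A vector $v$ tangent to the scheme-theoretic fiber over $\calM_{L_{1}}$ fixes $\calH_{i}$ for even $i$. For odd $i$, the plane $v^{*}\calH_{i}$ contains the image of $v^{*}\calH_{i-1}$ and lies in the preimage of $v^{*}\calH_{i+1}$. These are the constant line $A_{i-3}/pA_{i}$ and the constant hyperplane $A_{i-1}/pA_{i}$. This leaves one parameter for each odd class. By \eqref{GM} the fiber has tangent spaces of dimension at most $2$, so it is smooth.

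Finally let $L_{2}\subset L_{0}$. On the reduced scheme $\calM_{L_{2}}$, the isogeny $X_{0}\rightarrow\XX_{p^{-1}L_{2}}$ kills $\calH_{0}$, because $\tau^{-1}A_{-2}\subset L_{2}$. On the scheme-theoretic intersection with $\calM_{L_{0}}$ this isogeny factors through $\XX_{L_{0}}$, so $\ell\subset L_{2}/pL_{0}$ there. Hence the ideal of the line $\calM_{L_{0},L_{2}}$ is $\calI_{0}+\calI_{2}$, where $\calI_{t}$ is the ideal of $\calM_{L_{t}}$. Let $f$ be a local function on $\calM_{\Iw}$ near a point of $Y_{0}\cup Y_{2}$, vanishing on this set. It agrees on $\calZ_{L_{0}}$ with some $f_{2}\in\calI_{2}\calO_{\calM_{\Iw}}$, and on $\calZ_{L_{2}}$ with some $f_{0}\in\calI_{0}\calO_{\calM_{\Iw}}$. No other component passes through the point, so $f=f_{0}+f_{2}$ near it. Thus $Y_{0}\cup Y_{2}$ is the scheme-theoretic preimage of $\calM^{\circ}_{L_{0},L_{2}}$.
\end{remark}

\section{Application to Shimura varieties}

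The group of self-quasi-isogenies of $\XX$ that commute with $\calO_{D}$ and preserve $\lambda_{\XX}$ up to a scalar is $\GSp(C)$, by restriction to $C$. It permutes transitively the parts of different height of the full Rapoport-Zink space. The uniformization theorem \cite[Theorem 6.30]{RZ96} therefore takes the following form. For $U^{p}$ sufficiently small, $Sh^{ss}_{\Iw,U^{p}}$ is a finite disjoint union of \'etale quotients $\Gamma\backslash\calM_{\Iw}$. Each $\Gamma$ is a discrete torsion-free subgroup of $\GSp(C)$ whose elements have similitude factor in $\ZZ_{p}^{\times}$.

\begin{proof}[Proof of Theorem \ref{thm-Sh}]
The stabilizer in $\Gamma$ of a vertex lattice $L$ is discrete, compact and torsion-free, hence trivial. For $\gamma\neq1$, the lattices $L$ and $\gamma L$ are thus distinct and of the same type, so $\calZ_{L}$ and $\gamma\calZ_{L}=\calZ_{\gamma L}$ are disjoint. Consequently $\calZ_{L}\rightarrow\Gamma\backslash\calM_{\Iw}$ is proper, injective and unramified, and is a closed immersion. The images of the $\calZ_{L}$ are the irreducible components of the quotient. The theorem follows from Theorems \ref{Z1} and \ref{Z02}.
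\end{proof}

\end{document}
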